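\documentclass[12pt,reqno]{amsart}

\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{The Arithmetic of Minimal Chiral Abelian Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The charges of the Weyl fermions in a four-dimensional gauge theory with group $U(1)^m$ must satisfy a system of linear and cubic Diophantine equations, the anomaly equations. A solution is chiral if no fermion is neutral and no two have opposite charges. Costa, Dobrescu, and Fox studied the least number of fermions in a chiral solution, which is $5$, $6$, and $8$ for $m=1$, $2$, and $3$. We prove that it is $2\lceil 4m/3\rceil$ for every $m\geq 2$. When $m$ is divisible by $3$, we give a rational parametrization of all solutions of this size. The answer depends on the integrality of the charges: with real charges, the least number is $\lceil 5m/2\rceil$.
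\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

This paper finds the least number of fermions in a chiral, anomaly-free abelian gauge theory of any given rank. The tools come from arithmetic geometry and coding theory. We regard a set of charges as a linear subspace of a cubic hypersurface, cut the subspace into blocks, and decide which small blocks can be defined over $\Q$.

\subsection{Chiral Gauge Theories}

A gauge theory is chiral when its symmetry forbids mass terms for its fermions. Such fermions acquire mass only through symmetry breaking, so they can be light. The Standard Model is chiral, and chiral theories with abelian gauge group have been proposed as models of dark matter and of right-handed neutrinos (see \cite{CDF2} and its references).

The charges in these theories cannot be chosen freely. Gauge symmetry survives quantization only if the anomalies of the different fermions cancel, and a larger gauge group imposes more conditions. A basic question in building a model is how much matter is needed to satisfy all of them.

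\subsection{The Anomaly Equations}

Consider $n$ left-handed Weyl fermions charged under $U(1)^m$. We record the charges $q_{i1},\dots,q_{im}\in\Z$ of the $i$th fermion as a linear form $q_i=q_{i1}s_1+\dots+q_{im}s_m$. The local anomalies cancel when
\begin{align}
q_1^3+q_2^3+\dots+q_n^3&=0,\label{cubic}\\
q_1+q_2+\dots+q_n&=0\label{linear}
\end{align}
as polynomials in $s_1,\dots,s_m$. Equation (\ref{cubic}) contains all the pure and mixed gauge anomalies, and (\ref{linear}) contains the gauge-gravitational anomalies. Together they amount to $m(m^2+3m+8)/6$ equations in the charges.

A \textit{spectrum} over a field $K$ of characteristic zero is a list $q_1,\dots,q_n$ of linear forms with coefficients in $K$, repetitions allowed. Its \textit{size} is $n$, and its \textit{rank} is the dimension of the span of the $q_i$. It is \textit{anomaly-free} if it satisfies (\ref{cubic}) and (\ref{linear}), and \textit{chiral} if
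\begin{equation}\label{chiral}
q_i+q_j\neq 0\qquad\text{for all } 1\leq i\leq j\leq n.
\end{equation}
The case $i=j$ excludes neutral fermions. A $U(1)^m$ theory is required to have rank $m$, since otherwise a combination of the gauge fields couples to no fermion. Clearing denominators turns a rational spectrum into an integral one, so we may work over $\Q$.

Two spectra are \textit{equivalent} if they differ by a reordering and an invertible $K$-linear change of variables. The \textit{direct sum} of two spectra is formed by writing them in disjoint sets of variables and joining the lists. This adds ranks and sizes, and it preserves (\ref{cubic}--\ref{chiral}).

\subsection{Minimal Spectra}

The following problem was taken up by Costa, Dobrescu, and Fox \cite{CDF2}.

\begin{que}\label{question}
What is the least size $N(m)$ of a chiral anomaly-free spectrum of rank $m$ over $\Q$?
\end{que}

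The value $N(1)=5$ was already known, and it is attained by the charges $(9,-8,-7,5,1)$. Costa, Dobrescu, and Fox proved that $N(2)=6$ and $N(3)=8$. They also found the general solution of rank $2$ and size $6$, and two families of solutions of rank $3$ and size $8$. To our knowledge, no value of $N(m)$ with $m\geq4$ has been determined.

For $m=1$, the anomaly equations were solved for every $n$ in \cite{CDF1}, and Allanach, Gripaios, and Tooby-Smith \cite{AGT} explained that solution geometrically. Batra, Dobrescu, and Spivak \cite{BDS} constructed chiral solutions of arbitrary rank. Gripaios and Nguyen \cite{GN} describe solutions of higher rank as rational linear subspaces of cubic hypersurfaces, and we use this description. Prakash and Ramya \cite{PR} relate chiral spectra to quantum codes and bound the number of fermions in terms of a code distance.

\subsection{Results}

Our main theorem answers Question \ref{question}.

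\begin{thm}\label{mainthm}
For every $m\geq2$, we have $N(m)=2\lceil 4m/3\rceil$.
\end{thm}

Thus the sequence $N(m)$ begins
\begin{equation}
5,\ 6,\ 8,\ 12,\ 14,\ 16,\ 20,\ 22,\ 24,\ 28,\ \dots.
\end{equation}
The ratio $N(m)/m$ takes its least value $8/3$ when $m$ is divisible by $3$, and in that case we find every minimal spectrum. For linear forms $x,y,z$, define the \textit{tetrahedron}
\begin{equation}
\Delta(x,y,z)=(x+y+z,\ x-y-z,\ -x+y-z,\ -x-y+z).
\end{equation}
Now let $x,y,z$ be independent variables. An \textit{octet} is a spectrum
\begin{equation}\label{octet}
\Delta(x,y,z)\ \cup\ -\Delta(\lambda x,\mu y,\nu z),
\end{equation}
where $\lambda,\mu,\nu\in\Q$ satisfy $\lambda\mu\nu=1$ and are not all in $\{1,-1\}$.

\begin{thm}\label{paramthm}
Let $m$ be a positive multiple of $3$. Up to equivalence, the chiral anomaly-free spectra over $\Q$ of rank $m$ and size $8m/3$ are exactly the direct sums of $m/3$ octets.
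\end{thm}

The families of size $8$ in \cite{CDF2,PR} are therefore covered by (\ref{octet}). The content of Theorem \ref{paramthm} is that this one formula misses nothing.

If the charges are allowed to be real numbers, the answer changes by an amount proportional to $m$.

\begin{thm}\label{realthm}
For every $m\geq2$, the least size of a chiral anomaly-free spectrum of rank $m$ over $\R$ is $\lceil5m/2\rceil$.
\end{thm}

\subsection{Discussion}

The lower bound in Theorem \ref{mainthm} has three parts. The first is independent of the field. Mirandola and Z\'emor's version of Kneser's theorem for linear codes \cite{MZ} divides any solution of (\ref{cubic}) into blocks, and a block of rank $r$ has size at least $3r-1$. This is enough for Theorem \ref{realthm}.

The second part is global. A chiral block of rank $2$ and size $5$ is a line on the Fermat cubic threefold. The surface of lines on that threefold is fibered over elliptic curves of $j$-invariant $0$, as described by Roulleau \cite{Rou}. We use an explicit map of this kind to turn a rational chiral line into a counterexample to Fermat's Last Theorem for cubes. This raises the ratio $n/m$ from $5/2$ to $8/3$. Fermat's theorem has been applied to anomaly cancellation before, for example by Lohitsiri and Tong \cite{LT} in their study of hypercharge.

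The third part is local. When $m\equiv1\pmod 3$, the preceding bound is one short of the truth, and the missing case is a block of rank $4$ and size $11$. We show that there is no such anomaly-free block over $\Q_2$. Modulo $2$, a solution becomes a triorthogonal code \cite{BH}, and our argument begins with the relation between these codes and Reed--Muller codes used by Nezami and Haah \cite{NH}.

The only results we use without proof are the theorem of Mirandola and Z\'emor and Fermat's Last Theorem for exponent $3$. No step requires a computer.

\subsection{Further Work}

We do not classify the minimal spectra when $m$ is not divisible by $3$. They need not be direct sums, as an example in section \ref{secfour} shows. It would also be interesting to know the least size of a chiral anomaly-free spectrum of rank $m$ that is not a direct sum. By Theorem \ref{paramthm}, it exceeds $N(m)$ for $m=6,9,12,\dots$.

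%%%%%%%%%%%%%%%%%%%%

\section{Linear Spaces on the Fermat Cubic}\label{secfermat}

\subsection{Spectra as Subspaces}

To a spectrum of rank $m$ we attach the $m$-dimensional space
\begin{equation}
V=\{(q_1(s),\dots,q_n(s)) : s\in K^m\}\subseteq K^n,
\end{equation}
and we identify the $q_i$ with the coordinate functions on $V$. Write $u(i)$ for the $i$th entry of $u\in K^n$ and $e_i$ for the $i$th standard basis vector. Put
\begin{equation}
T(u,v,w)=\sum_{i=1}^n u(i)v(i)w(i).
\end{equation}
Equation (\ref{cubic}) says that $\Pj(V)$ lies on the Fermat cubic in $\Pj^{n-1}$. By polarization, it is equivalent to the vanishing of $T$ on $V\times V\times V$.

\begin{lem}\label{pairlem}
If a chiral spectrum satisfies (\ref{cubic}), then $e_i-e_j\notin V$ for all $i\neq j$.
\end{lem}
\begin{proof}
For $f=e_i-e_j$ and $v\in V$, we have $T(f,f,v)=v(i)+v(j)$. So $f\in V$ would imply $q_i+q_j=0$.
\end{proof}

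Any four forms with sum zero make up the tetrahedron $\Delta(x,y,z)$ with $2x=q_1+q_2$, $2y=q_1+q_3$, and $2z=q_1+q_4$. They satisfy the classical identity
\begin{equation}\label{tetra}
q_1^3+q_2^3+q_3^3+q_4^3=24xyz=3(q_1+q_2)(q_1+q_3)(q_1+q_4).
\end{equation}
In particular, four forms or numbers that satisfy (\ref{cubic}) and (\ref{linear}) split into two opposite pairs.

\subsection{Three Examples}\label{secexamples}

Every octet is anomaly-free by (\ref{tetra}), and it has rank $3$. Neither of its tetrahedra contains a zero form or an opposite pair. A form in one tetrahedron can be opposite to a form in the other only if $\lambda,\mu,\nu\in\{1,-1\}$. So octets are chiral.

We call the spectrum
\begin{equation}\label{sextet}
(4x+y,\ 4x-y,\ -x+2y,\ -x-2y,\ -5x,\ -x)
\end{equation}
the \textit{sextet}. It is chiral of rank $2$, its sum is zero, and the sum of its cubes is
\[
(128x^3+24xy^2)-(2x^3+24xy^2)-126x^3=0.
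\]

Finally, let $\zeta=\exp(2\pi i/5)$. The \textit{pentagon} consists of the five real forms $\operatorname{Re}(\zeta^j(x+iy))$ for $0\leq j\leq4$. It is chiral of rank $2$. It is anomaly-free because $\sum_j\zeta^{jk}=0$ for $k=\pm1,\pm3$.

\subsection{Decomposition into Blocks}

Give $K^n$ the coordinatewise product. For subspaces $A,B\subseteq K^n$, let $AB$ be the span of the products $ab$ with $a\in A$ and $b\in B$, and let
\begin{equation}
\St(A)=\{u\in K^n : uA\subseteq A\}.
\end{equation}
This is a subalgebra of $K^n$ containing the identity. It is therefore spanned by the indicator vectors of the parts of a partition of $\{1,\dots,n\}$.

\begin{thm}[Mirandola and Z\'emor {\cite[Theorem 3.3]{MZ}}]\label{kneser}
For any field $K$ and any nonzero subspaces $A,B\subseteq K^n$,
\begin{equation}
\dim AB\geq\dim A+\dim B-\dim\St(AB).
\end{equation}
\end{thm}

\begin{prop}\label{blockprop}
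A chiral spectrum satisfying (\ref{cubic}) can be partitioned into sublists, called blocks, each of which is chiral and satisfies (\ref{cubic}), and whose ranks $m_b$ and sizes $n_b$ satisfy
\begin{equation}\label{blockbound}
n_b\geq 3m_b-1.
\end{equation}
The rank of the spectrum is at most $\sum_b m_b$. If equality holds, the spectrum is equivalent to the direct sum of its blocks. In that case, if the spectrum satisfies (\ref{linear}), so does each block.
\end{prop}
\begin{proof}
Let $\{I_b\}$ be the partition given by $\St(V^2)$, and let $\pi_b$ be the indicator vector of $I_b$. The sublist indexed by $I_b$ is chiral, and its subspace is $V_b=\pi_bV\subseteq K^{I_b}$. We have
\begin{equation}
V_b^2=\pi_bV^2\subseteq V^2.
\end{equation}
Since $T$ vanishes on $V$, the space $V^2$ is orthogonal to $V$ for the standard bilinear form. Hence $V_b^2$ is orthogonal to $V_b$. So the block satisfies (\ref{cubic}), and $n_b\geq m_b+\dim V_b^2$.

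Suppose $u\in K^{I_b}$ stabilizes $V_b^2$, and extend $u$ by zero. Then $uV^2=uV_b^2\subseteq V^2$, so $u$ is a multiple of $\pi_b$. Theorem \ref{kneser}, applied in $K^{I_b}$, gives $\dim V_b^2\geq2m_b-1$. This proves (\ref{blockbound}).

The remaining statements follow from the inclusion $V\subseteq\bigoplus_bV_b$. If the dimensions agree, this inclusion is an equality, and each $V_b$ is contained in $V$.
\end{proof}

The real case follows at once.

\begin{proof}[Proof of Theorem \ref{realthm}]
A real block of rank $1$ has size at least $3$, because $a^3+b^3=0$ implies $a+b=0$. For $m_b\geq2$, we have $3m_b-1\geq5m_b/2$. Thus $n_b\geq5m_b/2$ for every block, and $n\geq5m/2$.

If $m$ is even, the direct sum of $m/2$ pentagons attains the bound. If $m\geq3$ is odd, the direct sum of an octet and $(m-3)/2$ pentagons has size $(5m+1)/2$.
\end{proof}

\subsection{Lines on the Fermat Threefold}

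Recall that $a^3+b^3+c^3=0$ has no solution in nonzero rational numbers. So a rational chiral spectrum of rank $1$ satisfying (\ref{cubic}) has size at least $4$. The same fact rules out any rational substitute for the pentagon, even one that violates (\ref{linear}).

\begin{prop}\label{lineprop}
No chiral spectrum over $\Q$ of rank $2$ and size $5$ satisfies (\ref{cubic}).
\end{prop}
\begin{proof}
Suppose $q_1,\dots,q_5$ is such a spectrum. If two of the forms are proportional, then there are at most four proportionality classes. The cubes of at most four pairwise nonproportional binary linear forms are independent, so each class satisfies (\ref{cubic}) by itself. There are at least two classes, each of size at least $4$, which is impossible.

So the determinants $p_{ij}=\det(q_i,q_j)$ are nonzero for $i\neq j$. Put $P_i=\prod_{j\neq i}p_{ij}$. For each $k$, the vector $u_k=(p_{1k},\dots,p_{5k})$ lies in $V$. Hence
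\begin{equation}
0=p_{12}\,T(u_3,u_4,u_5)=p_{12}(p_{13}p_{14}p_{15}+p_{23}p_{24}p_{25})=P_1-P_2.
\end{equation}
By symmetry, all the $P_i$ have a common value $P\neq0$.

Let $D=\prod_{1\leq i<j\leq4}p_{ij}$. Then $P_1P_2P_3P_4=D^2P_5$, so $D^2=P^3$. It follows that $D=(D/P)^3$ is a cube. The three numbers
\begin{equation}
A=p_{12}p_{34},\qquad B=-p_{13}p_{24},\qquad C=p_{14}p_{23}
\end{equation}
have sum zero by the Pl\"ucker relation, and their product $-D$ is a nonzero cube. Both properties survive when we rescale $A,B,C$ by a common factor to obtain coprime integers. These integers are pairwise coprime, so each is a cube. This contradicts Fermat's Last Theorem for exponent $3$.
\end{proof}

Define the \textit{excess} of a spectrum of rank $m$ and size $n$ to be $3n-8m$.

\begin{prop}\label{excessprop}
A chiral spectrum over $\Q$ satisfying (\ref{cubic}) has nonnegative excess. Suppose that it also satisfies (\ref{linear}).
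\begin{enumerate}
\item If its excess is $0$, it is equivalent to a direct sum of chiral anomaly-free spectra of rank $3$ and size $8$.
\item If its excess is $1$, it contains a chiral anomaly-free spectrum of rank $4$ and size $11$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Proposition \ref{blockprop}. A block of rank $1$ has size at least $4$ and excess at least $4$. A block of rank $2$ has size at least $6$, by (\ref{blockbound}) and Proposition \ref{lineprop}, and so has excess at least $2$. For a block of rank $m_b\geq3$, write
\begin{equation}
3n_b-8m_b=(m_b-3)+3(n_b-3m_b+1).
\end{equation}
Both terms are nonnegative. So a block has excess $0$ only if $(m_b,n_b)=(3,8)$, and it has excess $1$ only if $(m_b,n_b)=(4,11)$.

The excess of the whole spectrum is
\begin{equation}
3n-8m=\sum_b(3n_b-8m_b)+8\Big(\sum_bm_b-m\Big)\geq0.
\end{equation}
If it is at most $1$, then $m=\sum_bm_b$. By Proposition \ref{blockprop}, the spectrum is then the direct sum of its blocks, and (\ref{linear}) passes to each of them. Both assertions follow.
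\end{proof}

%%%%%%%%%%%%%%%%%%%%

\section{The 2-adic Obstruction}\label{sectwoadic}

This section excludes excess $1$ and completes the computation of $N(m)$.

\begin{thm}\label{eleven}
There is no chiral anomaly-free spectrum of rank $4$ and size $11$ over $\Q_2$.
\end{thm}

Suppose that $V\subseteq\Q_2^{11}$ is the subspace of such a spectrum. We will see that, modulo $2$, the spectrum consists of five pairs and a zero. After a suitable relabeling, this pattern persists modulo every power of $2$, contrary to chirality.

\subsection{Reduction Modulo 2}

Let $\Lambda=V\cap\Z_2^{11}$, and use a bar for reduction modulo $2$. The lattice $\Lambda$ is saturated, so $\ol\Lambda\subseteq\F_2^{11}$ has dimension $4$. The reduced coordinate functions $\ol q_i$ span its dual, which we identify with $\F_2^4$.

\begin{lem}\label{evenlem}
Every nonzero vector of $\F_2^4$ occurs an even number of times among the $\ol q_i$.
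\end{lem}
\begin{proof}
As a function on $\F_2^4$, a monomial of degree $1$, $2$, or $3$ is a product of three coordinates, not necessarily distinct. Since $T$ vanishes on $\ol\Lambda$, we have $\sum_i\phi(\ol q_i)=0$ for every polynomial $\phi$ of degree at most $3$ with $\phi(0)=0$.

Because $11<15$, some nonzero vector $\xi_0$ does not occur among the $\ol q_i$. For any other nonzero $\xi$, the set $\{\xi,\xi_0\}$ is an affine line not containing $0$. Its indicator function is a product of three affine functions. Take this function for $\phi$.
\end{proof}

We may therefore label the eleven positions as $1,2,3,4,1',2',3',4',a,b,c$ in such a way that
\begin{equation}\label{admissible}
\ol q_1,\dots,\ol q_4\text{ are independent},\qquad \ol q_{i'}=\ol q_i,\qquad \ol q_a=\ol q_b,\qquad \ol q_c=0.
\end{equation}
Call such a labeling \textit{admissible}. Until Theorem \ref{eleven} is proved, the indices $i,j,k$ range over $\{1,2,3,4\}$.

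Let $v_1,\dots,v_4$ be the basis of $\Lambda$ dual to $q_1,\dots,q_4$. Write
\begin{equation}
v_j=f_j+d_j,\qquad f_j=e_j-e_{j'},\qquad t_{ij}=d_j(i').
\end{equation}
The vector $d_j$ vanishes at the positions $1,2,3,4$, and its entries have sum zero by (\ref{linear}). Every $t_{ij}$ is even by (\ref{admissible}). By Lemma \ref{pairlem}, $d_j\neq0$. Let $\rho_j$ be any generator of the ideal of $\Z_2$ generated by the entries of $d_j$, and put
\begin{equation}
w_j=d_j/\rho_j.
\end{equation}
Then $\ol w_j$ is a nonzero vector of even weight.

We have $f_if_j=0$ for $i\neq j$. For all $i,j,k$, we also have
\[
T(f_i,f_i,f_i)=0,\qquad T(f_i,f_i,d_j)=t_{ij},\qquad T(f_i,d_j,d_k)=-t_{ij}t_{ik}.
\]
Now take $i,j,k$ distinct. The vanishing of $T(v_i,v_i,v_i)$, $T(v_i,v_i,v_j)$, and $T(v_i,v_j,v_k)$ gives
\begin{align}
3(1-t_{ii})t_{ii}&=-T(d_i,d_i,d_i),\label{iii}\\
(1-2t_{ii})t_{ij}&=t_{ji}^2-T(d_i,d_i,d_j),\label{iij}\\
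T(d_i,d_j,d_k)&=t_{ij}t_{ik}+t_{ji}t_{jk}+t_{ki}t_{kj}.\label{ijk}
\end{align}

\begin{lem}\label{divlem}
Let $r\geq0$, and suppose that $2^r$ divides $T(w_i,w_i,w_j)$ for all $i,j$. Then $2^r\rho_i^2\rho_j$ divides $t_{ij}$ for all $i,j$. Equivalently, $2^r\rho_i^2$ divides $w_j(i')$.
\end{lem}
\begin{proof}
For $i=j$, this follows from (\ref{iii}), since $3(1-t_{ii})$ is a unit. Let $i\neq j$, and put $\delta=2^r\rho_i^2\rho_j$. By (\ref{iij}), $t_{ij}$ lies in the ideal $(t_{ji}^2,\delta)$. Exchange $i$ and $j$ in (\ref{iij}) and square. As $\delta$ divides $T(d_j,d_j,d_i)^2$, we find that $t_{ji}^2\in(t_{ij}^2,\delta)$. So $t_{ij}(1-ut_{ij})\in(\delta)$ for some $u\in\Z_2$. The second factor is a unit because $t_{ij}$ is even.
\end{proof}

The hypothesis of Lemma \ref{divlem} always holds for $r=0$.

\subsection{Choice of a Pairing}

\begin{lem}\label{labellem}
There is an admissible labeling for which $\ol w_j=e_a+e_b$ for all $j$.
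\end{lem}
\begin{proof}
Begin with any admissible labeling, and let $U$ be the set of $j$ for which $\rho_j$ is a unit. By (\ref{admissible}), each $\ol d_j$ is $0$ or $e_a+e_b$. Hence
\begin{equation}\label{unitcase}
\ol w_j=e_a+e_b\qquad\text{for } j\in U.
\end{equation}
By Lemma \ref{divlem}, $\ol w_j(i')=0$ whenever $i\notin U$. For $i\in U$ and $j\notin U$, divide (\ref{iij}) by $\rho_j$ and reduce modulo $2$. Since $\rho_j^2$ divides $t_{ji}$, the result is
\begin{equation}\label{entry}
\ol w_j(i')=\ol w_j(a)+\ol w_j(b).
\end{equation}
For distinct $i,j,k$, we may write (\ref{ijk}) as
\begin{equation}\label{scaled}
T(w_i,w_j,w_k)=\frac{w_j(i')w_k(i')}{\rho_i}+\frac{w_i(j')w_k(j')}{\rho_j}+\frac{w_i(k')w_j(k')}{\rho_k}.
\end{equation}
The first term on the right is divisible by $\rho_i^3$. Together with (\ref{unitcase}), this shows that it is even unless $i\in U$ and $j,k\notin U$. The corresponding statements hold for the other two terms. We distinguish three cases.

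\textbf{No units:}
Suppose $U$ is empty. The support of each $\ol w_j$ is a two-element subset of $\{a,b,c\}$, so two of the four supports coincide. By (\ref{scaled}), any three of the supports have an intersection of even size. It follows that all four coincide. In this case $\ol q_a=\ol q_b=\ol q_c=0$, so we may permute the labels $a,b,c$ to make the common support $\{a,b\}$. The vectors $d_j$ do not change.

\textbf{One unit:}
Suppose $U=\{i\}$, and let $j\neq i$. By (\ref{entry}) and the evenness of the weight of $\ol w_j$, its support is a two-element subset of $\{i',a,b\}$. For distinct $j,k\neq i$, equation (\ref{scaled}) reduces to
\begin{equation}
\ol w_j(a)\ol w_k(a)+\ol w_j(b)\ol w_k(b)=\ol w_j(i')\ol w_k(i').
\end{equation}
So the supports of $\ol w_j$ and $\ol w_k$ have an intersection of even size, and they coincide.

In this case $\ol v_i=e_i+e_{i'}+e_a+e_b$ and $\ol q_{i'}=\ol q_a=\ol q_b=\ol q_i$. We may therefore permute the labels $i',a,b$ to make the common support $\{a,b\}$. The basis $v_1,\dots,v_4$ does not change, nor does $d_j$ for $j\neq i$. The new vector $d_i$ reduces to $e_a+e_b$ in the new labeling.

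\textbf{At least two units:}
Let $i,k\in U$ be distinct, and let $j\notin U$. The right side of (\ref{scaled}) is even, so $\ol w_j(a)=\ol w_j(b)$. By (\ref{entry}), $\ol w_j$ vanishes at all four primed positions. It is nonzero and has even weight, so it equals $e_a+e_b$.
\end{proof}

\subsection{Descent}

\begin{proof}[Proof of Theorem \ref{eleven}]
Use the labeling of Lemma \ref{labellem}, and choose the generators $\rho_j=d_j(a)$. Then
\begin{equation}
w_j=e_a-e_b+h_j,
\end{equation}
where $h_j$ is divisible by $2$ and vanishes at the positions $1,2,3,4,a$.

Suppose that all four $h_j$ are divisible by $2^r$, where $r\geq1$. We show that they are divisible by $2^{2r}$. Put $\eta_j=h_j(b)$. For all $i,j,k$, distinct or not,
\begin{equation}\label{linearized}
\begin{aligned}
T(w_i,w_j,w_k)&\equiv1+(\eta_i-1)(\eta_j-1)(\eta_k-1)\\
&\equiv\eta_i+\eta_j+\eta_k\pmod{2^{2r}}.
\end{aligned}
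\end{equation}
In particular, Lemma \ref{divlem} applies with exponent $r$. It shows that the right side of (\ref{scaled}) is divisible by $2^{2r}$. Hence
\begin{equation}
\eta_i+\eta_j+\eta_k\equiv0\pmod{2^{2r}}
\end{equation}
for each of the four triples of distinct indices. Subtracting these congruences shows that the $\eta_j$ are all congruent. As $3$ is a unit, they are all divisible by $2^{2r}$.

By (\ref{linearized}), Lemma \ref{divlem} now applies with exponent $2r$. So every $h_j(i')=w_j(i')$ is divisible by $2^{2r}$. The entries of $h_j$ have sum zero, so the remaining entry $h_j(c)$ is divisible by $2^{2r}$ too.

By induction, $h_j=0$ for all $j$. But then $v_j(c)=0$ for all $j$. Thus $q_c=0$, which contradicts (\ref{chiral}).
\end{proof}

We can now prove Theorem \ref{mainthm}, whose statement we recall.

\begin{thm}
For every $m\geq2$, we have $N(m)=2\lceil 4m/3\rceil$.
\end{thm}
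\begin{proof}
Rank, chirality, and the anomaly equations are unaffected by extending scalars from $\Q$ to $\Q_2$. By Proposition \ref{excessprop} and Theorem \ref{eleven}, the excess $3n-8m$ of a rational chiral anomaly-free spectrum is either $0$ or at least $2$.
\begin{itemize}
\item If $m=3\ell$, then $n\geq8\ell$. A direct sum of $\ell$ octets has this size.
\item If $m=3\ell+1$, then $3n\geq24\ell+10$, so $n\geq8\ell+4$. Here $\ell\geq1$, and a direct sum of $\ell-1$ octets and two sextets has this size.
\item If $m=3\ell+2$, then $3n\geq24\ell+16$, so $n\geq8\ell+6$. A direct sum of $\ell$ octets and one sextet has this size.
\end{itemize}
In each case the size obtained is $2\lceil4m/3\rceil$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%

\section{Rational Parametrization}\label{secparam}

By Proposition \ref{excessprop}, Theorem \ref{paramthm} comes down to the case of rank $3$ and size $8$. The main task is to find four fermions whose charges sum to zero. If there were none, the spectrum would give rise to an impossible system of perfect matchings.

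\subsection{Matchings on Eight Points}

An \textit{edge} is a two-element subset of $\{1,\dots,8\}$, and a \textit{matching} is a partition of this set into four edges. The next lemma is known in finite geometry as the nonexistence of an abstract hyperoval of order $6$, a result of De Clerck \cite{DC}. We include a proof.

\begin{lem}\label{matchlem}
There is no set $\mathcal{M}$ of matchings such that every two disjoint edges lie in exactly one member of $\mathcal{M}$.
\end{lem}
\begin{proof}
Suppose $\mathcal{M}$ exists. Each edge is disjoint from $15$ others, so it lies in five members of $\mathcal{M}$. Fix a four-element set $S$. Say that a matching \textit{crosses} $S$ if each of its edges has exactly one point in $S$.

Let $s\in S$ and $t\notin S$. Each of the three edges inside $S\setminus\{s\}$ lies in exactly one of the five members containing $\{s,t\}$, and no member contains two of these edges. The other two members cross $S$. There are $16$ choices of $(s,t)$, so exactly $16\cdot2/4=8$ members of $\mathcal{M}$ cross $S$.

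Write the edges of a matching that crosses $S$ as $\{s_i,t_i\}$ with $s_i\in S$. Give the matching the sign of the permutation $(s_1,t_1,\dots,s_4,t_4)$ of $(1,\dots,8)$, which does not depend on the order of the edges. Two distinct crossing members that share an edge share exactly one. They therefore differ by a $3$-cycle of the $t_i$, and they have the same sign. Each crossing member shares an edge with four others. So a sign that occurs at all occurs at least five times, and all eight crossing members have the same sign $\epsilon(S)$.

Let $S'$ be obtained from $S$ by replacing $s$ with $t$. A member that contains $\{s,t\}$ and crosses $S$ also crosses $S'$, with the opposite sign. Thus $\epsilon(S')=-\epsilon(S)$. This gives pairwise opposite signs to $\{1,2,3,4\}$, $\{1,2,3,5\}$, and $\{1,2,3,6\}$, which is absurd.
\end{proof}

\subsection{Planes and Tetrahedra}

Fix a chiral anomaly-free spectrum over $\Q$ of rank $3$ and size $8$, with subspace $V$. For an edge $\alpha=\{i,j\}$, let $L_\alpha\subseteq V$ be the kernel of $q_i+q_j$. It has dimension $2$. Let $R_\alpha$ be the spectrum obtained by restricting the other six forms to $L_\alpha$. It is anomaly-free. It has rank $2$, because a vector of $L_\alpha$ on which these six forms vanish is a multiple of $e_i-e_j$, and so is zero by Lemma \ref{pairlem}.

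\begin{lem}\label{nonchirallem}
For some edge $\alpha$, the spectrum $R_\alpha$ is not chiral.
\end{lem}
\begin{proof}
Suppose every $R_\alpha$ is chiral. Let $\alpha$ and $\beta$ be disjoint edges. Then $L_\alpha\neq L_\beta$, so $L_\alpha\cap L_\beta$ is spanned by a nonzero vector $v$. By (\ref{tetra}), the four entries of $v$ outside $\alpha\cup\beta$ split into two opposite pairs. Hence there is a matching $M$ containing $\alpha$ and $\beta$ on whose edges $v$ takes the values $\pm c_1,\dots,\pm c_4$.

We claim that the $c_i^2$ are distinct. If not, choose the numbering and the signs so that $c_1=c_2$. Let $\gamma$ be the fourth edge of $M$, so that $v\in L_\gamma$. Write $R_\gamma$ as $(y_1,-z_1,y_2,-z_2,y_3,-z_3)$, with $y_i(v)=z_i(v)=c_i$. Equation (\ref{linear}) and the vanishing of $T(v,v,u)$ for $u\in L_\gamma$ give
\begin{equation}
\sum_{i=1}^3(y_i-z_i)=0,\qquad\sum_{i=1}^3c_i^2(y_i-z_i)=0.
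\end{equation}
So $(c_3^2-c_1^2)(y_3-z_3)=0$. Since $R_\gamma$ is chiral, $c_3^2=c_1^2$. Exchanging the two points of the third edge if necessary, we may assume $c_1=c_2=c_3$. This common value is nonzero because $R_\gamma$ has rank $2$.

The vanishing of $T(v,u,u)$ and $T(u,u,u)$ now shows that $\sum_i y_i^k=\sum_i z_i^k$ for $k=2$ and $k=3$, as well as for $k=1$. By Newton's identities, the $y_i$ are a permutation of the $z_i$. This contradicts the chirality of $R_\gamma$ and proves the claim.

By the claim, $M$ consists of all the edges $\{i,j\}$ with $v(i)+v(j)=0$. Thus $M$ is determined by the line spanned by $v$. That line is in turn determined by any two edges $\alpha',\beta'$ of $M$, since it equals $L_{\alpha'}\cap L_{\beta'}$. So every two disjoint edges lie in exactly one of the matchings constructed in this way, contrary to Lemma \ref{matchlem}.
\end{proof}

\begin{lem}\label{fourlem}
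Four of the eight forms have sum zero.
\end{lem}
\begin{proof}
Choose $\alpha$ as in Lemma \ref{nonchirallem}. Two forms in different positions of $R_\alpha$ must be opposite. Otherwise exactly one form would be zero, and the other five would contradict Proposition \ref{lineprop}. By (\ref{tetra}), $R_\alpha$ therefore splits into three opposite pairs.

Let $x$ be a linear form on $V$ with kernel $L_\alpha$. We may now write the original spectrum as four pairs $a_ix\pm u_i$, where $a_i\in\Q$ and the $u_i$ are linear forms. Every $a_i$ is nonzero by chirality. The anomaly equations become
\begin{equation}\label{paired}
\sum_{i=1}^4a_i=0,\qquad 3\sum_{i=1}^4a_iu_i^2=-\Big(\sum_{i=1}^4a_i^3\Big)x^2.
\end{equation}

Give $\Q^4$ the nondegenerate diagonal quadratic form with coefficients $a_i$, and consider the map $u=(u_1,\dots,u_4):V\to\Q^4$. It is injective on $L_\alpha$. Polarizing the second equation in (\ref{paired}) shows that $u(V)$ is orthogonal to $u(L_\alpha)$. Thus
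\begin{equation}
u(L_\alpha)\subseteq u(V)\subseteq u(L_\alpha)^\perp.
\end{equation}
Both outer spaces have dimension $2$, so all three are equal. Hence $\sum_i a_iu_i^2=0$, and then $\sum_i a_i^3=0$ by (\ref{paired}). By (\ref{tetra}), we have $a_1+a_j=0$ for some $j\neq1$. The first and $j$th pairs are the required four forms.
\end{proof}

It remains to deduce Theorem \ref{paramthm}, stated again below.

\begin{thm}
Let $m$ be a positive multiple of $3$. Up to equivalence, the chiral anomaly-free spectra over $\Q$ of rank $m$ and size $8m/3$ are exactly the direct sums of $m/3$ octets.
\end{thm}
\begin{proof}
These direct sums are chiral and anomaly-free by section \ref{secexamples}. For the converse, Proposition \ref{excessprop} lets us assume $m=3$. By Lemma \ref{fourlem} and (\ref{linear}), the spectrum consists of two lists of four forms, each with sum zero. So it can be written as
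\begin{equation}
\Delta(x,y,z)\ \cup\ -\Delta(x',y',z').
\end{equation}
The six forms $x,y,z,x',y',z'$ are nonzero by chirality, and (\ref{tetra}) turns (\ref{cubic}) into $xyz=x'y'z'$.

Permuting $x',y',z'$ only reorders the second tetrahedron. By unique factorization, we may assume that $x'=\lambda x$, $y'=\mu y$, and $z'=\nu z$, with $\lambda,\mu,\nu\in\Q$ and $\lambda\mu\nu=1$. The forms $x,y,z$ are independent because the rank is $3$. If $\lambda,\mu,\nu$ were all in $\{1,-1\}$, then $\Delta(x',y',z')$ would be a reordering of $\Delta(x,y,z)$, contrary to chirality. So the spectrum is equivalent to an octet.
\end{proof}

%%%%%%%%%%%%%%%%%%%%

\section{Special Case: Four Abelian Factors}\label{secfour}

The first new value in Theorem \ref{mainthm} is $N(4)=12$, and both arithmetic arguments are needed to obtain it. Over $\R$, two pentagons give a spectrum of rank $4$ and size $10$, while a pentagon and a sextet give one of size $11$. Over $\Q$, size $10$ is excluded by Proposition \ref{excessprop}, and size $11$ by Theorem \ref{eleven}.

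The direct sum of two sextets has size $12$, but it describes two sectors with no gauge field in common. There is also a minimal spectrum that does not split:
\begin{equation}\label{twelve}
\Delta(x,y,z)\ \cup\ \Delta(x,y,w)\ \cup\ \Delta(x,y,-z-w).
\end{equation}
By (\ref{tetra}), the sum of its cubes is $24xy(z+w-z-w)=0$. Its charges are listed in Table \ref{tab}, where no column is the negative of another.

\begin{table}[ht]
\[
\begin{array}{c|rrrr|rrrr|rrrr}
x&1&1&-1&-1&1&1&-1&-1&1&1&-1&-1\\
y&1&-1&1&-1&1&-1&1&-1&1&-1&1&-1\\
z&1&-1&-1&1&0&0&0&0&-1&1&1&-1\\
w&0&0&0&0&1&-1&-1&1&-1&1&1&-1
\end{array}
\]
\caption{A minimal chiral $U(1)^4$ theory. Each column gives the charges of one fermion.}
\label{tab}
\end{table}

In each tetrahedron of (\ref{twelve}), the four forms have sum zero and any three are independent. So in any direct sum decomposition, each tetrahedron lies in a single summand. The spans of all three tetrahedra contain $x$, so they lie in the same summand. Thus the splitting in Theorem \ref{paramthm} has no analogue for $m=4$.

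%%%%%%%%%%%%%%%%%%%%

\end{document}
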